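\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dy}{\mathrm{d}y}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bom}{\boldsymbol{\omega}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of nonlocal parabolic $C^1$-estimates]
{A short proof of the $C^1$-estimates\\ in nonlocal parabolic problems}
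\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of B\"ogelein, Liao and
Stanko on gradient continuity for nonlinear nonlocal parabolic equations whose
tail is only integrable in time. One linear oscillation estimate, applied to a
fixed difference quotient, yields both the gradient bound and the modulus of
continuity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the model case. Let $s\in(0,1)$, and suppose that $u$ solves
\[
  \partial_t u+(-\Delta)^s u=0\quad\text{in}\quad Q_2=B_2\times(-2^{2s},0]
\]
in the local weak sense. All that is known about $u$ outside $B_2$ is the local
integrability in time of
\[
  \T(t)=\int_{\R^N}\frac{|u(x,t)|}{(1+|x|)^{N+2s}}\,\dx .
\]
B\"ogelein, Liao and Stanko \cite{BLS} showed that this is enough for $Du$ to be
continuous, and that for $0<r<1$
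\[
  \sup_{Q_1}|Du|\lesssim\bom:=\int_{-2^{2s}}^0\T\,\dt,
  \qquad
  \osc_{Q_r}D_iu\lesssim\bom\,r^\beta+\int_{-r^s}^0\T\,\dt .
\]
Their theorem covers a class of nonlinear equations. The purpose of this note is
to prove it, in the same generality, by a much shorter argument.

For linear equations with measurable kernels, H\"older estimates go back to
\cite{CCV,FK}. Kassmann and Weidner \cite{KW} bounded solutions by the
$L^1$-norm of $\T$. They proved H\"older continuity when
$\T\in L^{1+\epsilon}$, and gave a counterexample to it for $\T\in L^1$. In the
latter case Liao \cite{Liao-mod} found a modulus of continuity. For nonlinear
equations of the type considered below, H\"older continuity of the gradient is
due to Caffarelli, Chan and Vasseur \cite{CCV} in the whole space, and to
Diening, Kim, Lee and Nowak \cite{DKLN} in domains, provided
$\T\in L^{1+\epsilon}$. To our knowledge, \cite{BLS} contains the only previous
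proof for $\T\in L^1$.

\subsection{Main results}
Let $\Omega\subset\R^N$ be open and $\Omega_T=\Omega\times(0,T]$. We study
\begin{equation}\label{eq:PDE}
  \partial_tu(x,t)+\mathrm{p.v.}\int_{\R^N}
  \Phi\bigg(\frac{u(x,t)-u(y,t)}{|x-y|^s}\bigg)\frac{\dy}{|x-y|^{N+s}}=0
  \quad\text{in }\Omega_T,
\end{equation}
where $s\in(0,1)$, the function $\Phi\colon\R\to\R$ is odd, and for some
$\Lambda\ge1$
\begin{equation}\label{eq:Phi}
  \Lambda^{-1}\le\Phi[p,q]:=\frac{\Phi(p)-\Phi(q)}{p-q}\le\Lambda
  \quad\text{whenever }p\ne q .
\end{equation}

\begin{theorem}\label{thm:main}
Let $u$ be a local weak solution to \eqref{eq:PDE}--\eqref{eq:Phi}, as in
Definition~\ref{def:sol}. Then $u$ and $Du$ are continuous in $\Omega_T$. There
are $C>1$ and $\beta\in(0,1)$, depending only on $\{s,N,\Lambda\}$, such that
for every $Q_{2R}(x_o,t_o)\subset\Omega_T$
\begin{equation}\label{eq:sup}
  \sup_{Q_R(x_o,t_o)}|Du|\le C\bom,\qquad
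  \bom:=\frac1R\int_{t_o-(2R)^{2s}}^{t_o}\int_{\R^N}
  \frac{|u(x,t)|}{(R+|x-x_o|)^{N+2s}}\,\dx\dt,
\end{equation}
and, for all $r\in(0,R)$ and $i\in\{1,\dots,N\}$,
\begin{equation}\label{eq:osc}
  \osc_{Q_r(x_o,t_o)}D_iu\le C\bigg[\bom\Big(\frac rR\Big)^\beta
  +\frac1R\int_{t_o-(rR)^s}^{t_o}\int_{\R^N}
  \frac{|u(x,t)|}{(R+|x-x_o|)^{N+2s}}\,\dx\dt\bigg].
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{BLS}, which is stated for
$Q_{4R}(y,\tau)\subset\Omega_T$. The gradient bound there is \eqref{eq:sup} at
the vertex $(y,\tau)$. (Its weight is printed as $R+|x|$; by translation
invariance it has to be read as $R+|x-y|$.) The modulus of continuity there is
\eqref{eq:osc} at points $(x_o,t_o)\in Q_R(y,\tau)$, with $\bom$ taken over the
longer interval $(t_o-(4R)^{2s},t_o)$. This presupposes $t_o\ge(4R)^{2s}$, and
then $Q_{2R}(x_o,t_o)\subset\Omega_T$.
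\end{remark}

\subsection{The strategy}
The existing proofs reach Lipschitz regularity in stages. In \cite{DKLN}, and in
its elliptic forerunner \cite{DKLN-ell}, the H\"older exponent of $u$ is raised
finitely many times. In \cite{BLS}, an iteration on second differences leads
from $W^{s,2}$ to $W^{1,2}$. A De Giorgi iteration, together with a quoted local
boundedness theorem, then leads to $W^{1,\infty}$, and an expansion of
positivity gives the modulus of continuity.

Our observation is that the last stage makes the others unnecessary. Fix $h$ and
let
\[
  v_h(x,t)=\frac{u(x+h,t)-u(x,t)}{|h|}.
\]
Since $u$ is locally bounded, $\sup|v_h|$ is finite, although its size may depend
on $h$. The function $v_h$ solves a linear equation, so its oscillation on a
small cylinder is at most $\delta\sup|v_h|+C\bom$, with $\delta$ as small as we
like. On the other hand, its mean over the points $x,x+h,\dots,x+(n-1)h$
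telescopes, and is therefore controlled by $u$. The two facts together give
\[
  |v_h|\le\delta\sup|v_h|+C_\delta\,\bom ,
\]
and the supremum can be absorbed. This is the Lipschitz estimate. Inserting it
into the same oscillation estimate gives \eqref{eq:osc}.

We quote no regularity theorem, and we need neither fractional embeddings nor
second differences. The linear estimate, Proposition~\ref{prop:linear}, is a
variant of the linear case of \cite{Liao-mod}. We derive it from a single
ordinary differential inequality, which also gives the local boundedness of $u$.

Several ingredients are borrowed. Subtracting the time integral of the tail is
an idea from \cite{KW}. The use of interactions across the truncation level comes
from \cite{CCV}, and the steps of Lemma~\ref{lem:step} follow
\cite{Liao-Holder}. In De Giorgi's iteration we replace the Sobolev inequality by
a bound of Faber--Krahn type, as in \cite{Gri}; the bound itself is that of
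\cite{SV}, see also \cite[Lemma~6.1]{DPV}. Controlling tails by a small H\"older
exponent goes back to \cite{Sil}, and the intermediate radius $\sqrt{rR}$ is
taken from \cite{Liao-mod}. The linearized equation for $v_h$ appears in
\cite{CCV,DKLN,BLS}. Moving the long-range interactions to the right-hand side
is the localization idea of \cite{KW,DKLN-ell,DKLN}, which we implement by
cutting off the kernel. Absorption in weighted norms is classical for a priori
estimates, cf.~\cite[Chapter~6]{GT} and \cite{Simon}. Applied to a fixed
difference quotient, it proves the regularity as well as the estimate.

\section{Notation and definitions}

For $z_o=(x_o,t_o)$ let $Q_\rho(z_o)=B_\rho(x_o)\times(t_o-\rho^{2s},t_o]$.
Centers at the origin are omitted. We write $Q\Subset\Omega_T$ if
$\overline Q\subset\Omega\times(0,T]$. Unless stated otherwise, positive
constants $C,c$ depend only on $\mathfrak{data}:=\{s,N,\Lambda\}$. Suprema and
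oscillations are essential ones until continuity is known. We put $\Phi[p,p]=1$
and
\[
  \T_\rho(t;x_o)=\int_{\R^N}\frac{|u(y,t)|}{(\rho+|y-x_o|)^{N+2s}}\,\dy,
  \qquad
  d^su(x,y,t)=\frac{u(x,t)-u(y,t)}{|x-y|^s},
\]
and abbreviate $\T(t)=\T_1(t;0)$. The space $L^1_{2s}$ is
$L^1(\R^N,(1+|y|)^{-N-2s}\dy)$. For a ball $B$ and $I=[t_1,t_2]$ let
\[
  V(B\times I)=C(I;L^2(B))\cap L^2(I;W^{s,2}(B))\cap L^1(I;L^1_{2s}).
\]
A \emph{test function} on $B\times I$ is a function
$\phi\in L^2(I;W^{s,2}(B))\cap W^{1,2}(I;L^2(B))$ that vanishes for $x$ outside
a compact subset of $B$.

\begin{definition}\label{def:sol}
A function $u\colon\R^N\times(0,T]\to\R$ is a \emph{local weak solution} to
\eqref{eq:PDE} if, for all balls $B\Subset\Omega$ and all
$I=[t_1,t_2]\subset(0,T]$, we have $u\in V(B\times I)$ and
\begin{equation}\label{eq:weak}
\begin{aligned}
  \int_Bu\phi\,\dx\bigg|_{t_1}^{t_2}&-\int_I\int_Bu\,\partial_t\phi\,\dx\dt\\
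  &+\frac12\int_I\iint_{\R^N\times\R^N}\frac{\Phi(d^su)}{|x-y|^{N+s}}
  \big(\phi(x,t)-\phi(y,t)\big)\,\dy\dx\dt=0
\end{aligned}
\end{equation}
for every test function $\phi$ on $B\times I$.
\end{definition}

The factor $\frac12$ is absent in \cite{BLS}, which amounts to doubling $\Phi$
and $\Lambda$.

A measurable kernel $K$ is \emph{admissible} if
\[
  \Lambda^{-1}|x-y|^{-N-2s}\le K(x,y,t)=K(y,x,t)\le\Lambda|x-y|^{-N-2s}.
\]
We set $L_Kv=\mathrm{p.v.}\int(v(x,t)-v(y,t))K\,\dy$. Let $v\in V(B\times I)$,
and let $g=g(t)\ge0$ be integrable. The inequality $\partial_tv+L_Kv\le g$ in
$B\times I$ is understood weakly: the left side of \eqref{eq:weak}, with $v$ in
place of $u$ and $(v(x,t)-v(y,t))K$ in place of the fraction, is at most
$\iint g\phi\,\dx\dt$ for all test functions $\phi\ge0$. If $g=0$, we call $v$ a
\emph{subsolution}. If both $v$ and $-v$ satisfy the inequality, we write
$|\partial_tv+L_Kv|\le g$. In Sections~\ref{sec:prelim}--\ref{sec:osc}, $K$ is an
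arbitrary admissible kernel.

The substitution $(x,t)\mapsto(x_o+\rho x,t_o+\rho^{2s}t)$ preserves admissibility
and the time integral of $g$. It also preserves \eqref{eq:PDE}--\eqref{eq:Phi},
with $\Phi$ replaced by $\rho^s\Phi(\rho^{-s}\,\cdot\,)$. Hence it suffices to
prove each estimate on cylinders of unit size at the origin.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two auxiliary facts}
Let $Y\ge0$ be continuous on $[t_1,t_2]$, and let $\lambda,F>0$ be constants.
By Gronwall's lemma and $e^{-x}\le1/x$, a distributional inequality
$Y'+\lambda Y\le F$ implies
\begin{equation}\label{eq:ode}
  Y(t)\le\frac1\lambda\bigg(F+\frac{Y(t_1)}{t-t_1}\bigg)
  \quad\text{for }t\in(t_1,t_2].
\end{equation}
The second fact is the absorption principle.

\begin{lemma}\label{lem:absorb}
Let $1\le a<b\le2$ and $q>0$. There is $\delta=\delta(s,q)>0$ with the following
property. If $v$ is bounded in $Q_b$ and
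\[
  |v(z)|\le\delta\sup_{Q_{3\rho}(z)}|v|+A\rho^{-q}
  \quad\text{whenever }Q_{3\rho}(z)\subset Q_b,
\]
then $\sup_{Q_a}|v|\le C(s,q,a,b)\,A$.
\end{lemma}

\begin{proof}
The largest cylinder in $Q_b$ with vertex $z=(x,t)$ has radius
$d(z)=\min\{b-|x|,(b^{2s}+t)^{1/(2s)}\}$. On $Q_{d(z)/2}(z)$ we have
$d\ge c\,d(z)$ with $c=\min\{\frac12,(1-4^{-s})^{1/(2s)}\}$. The number
$S=\sup_{Q_b}d^q|v|$ is finite, and the hypothesis with $\rho=d(z)/6$ gives
$S\le\delta c^{-q}S+6^qA$. For $\delta=c^q/2$ we get $S\le2\cdot6^qA$. Finally,
$d$ has a positive lower bound on $Q_a$.
\end{proof}

\subsection{Changing a function outside a ball}

\begin{lemma}\label{lem:tail}
Let $\partial_tv+L_Kv\le g$ in $B_\rho\times I$, where $I=[t_1,t_2]$. If
$\tilde v\in L^1(I;L^1_{2s})$ agrees with $v$ in $B_{2\rho}\times I$, then
\[
  \partial_t\tilde v+L_K\tilde v\le\tilde g:=g+C\int_{\R^N\setminus B_{2\rho}}
  \frac{(v-\tilde v)_+(y,t)}{|y|^{N+2s}}\,\dy\quad\text{in }B_\rho\times I .
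\]
Consequently, $\tilde v-\int_{t_1}^t\tilde g\,\d\tau$ is a subsolution in
$B_\rho\times I$.
\end{lemma}

\begin{proof}
In $B_\rho$ we have
$L_K(\tilde v-v)=\int_{\R^N\setminus B_{2\rho}}(v-\tilde v)(y,t)K\,\dy$, and
$|x-y|\ge|y|/2$ in this integral. Functions of $t$ alone are annihilated by
$L_K$.
\end{proof}

\section{An energy inequality}

For a level $k\in\R$ we write $w_k=(w-k)_+$. The time variable is suppressed
inside spatial integrals.

\begin{lemma}\label{lem:energy}
Let $w$ be a subsolution in $B\times I$, and let $\zeta=\zeta(x)\in[0,1]$ be
Lipschitz with compact support in $B$. Then the continuous function
$Y(t)=\int\zeta^2w_k^2\,\dx$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:energy}
\begin{aligned}
  Y'+\frac2\Lambda\int_B\zeta^2w_k(x)&\int_{\{w\le k\}}
  \frac{w(x)-w(y)}{|x-y|^{N+2s}}\,\dy\,\dx\\
  &\le\Lambda\iint_{\R^N\times\R^N}w_k(x)w_k(y)
  \frac{|\zeta(x)-\zeta(y)|^2}{|x-y|^{N+2s}}\,\dy\dx .
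\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]_\epsilon$ denote mollification in time by an even kernel, and let
$\psi=\psi(t)\ge0$ be smooth with compact support in the interior of $I$. We test
with $[\psi\zeta^2([w]_\epsilon-k)_+]_\epsilon$. As $\epsilon\to0$, these
functions tend to $\psi\zeta^2w_k$ in $C(I;L^2(B))$ and weakly in
$L^2(I;W^{s,2}(B))$, while the time term tends to $-\frac12\int\psi'Y\,\dt$.
Therefore
\[
  Y'+\iint_{\R^N\times\R^N}\big(w(x)-w(y)\big)
  \big(\zeta^2w_k(x)-\zeta^2w_k(y)\big)K\,\dy\dx\le0 .
\]
If $w(x),w(y)>k$, the factor in front of $K$ equals
\[
  |\zeta w_k(x)-\zeta w_k(y)|^2-w_k(x)w_k(y)|\zeta(x)-\zeta(y)|^2 ,
\]
and we discard the first square. If $w(x)>k\ge w(y)$, it equals
$\zeta^2w_k(x)(w(x)-w(y))\ge0$, and symmetrically if $w(y)>k\ge w(x)$. Otherwise
it vanishes. The bounds on $K$ now give \eqref{eq:energy}.
\end{proof}

\section{Reduction of oscillation}\label{sec:osc}

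This section proves the one linear estimate that we need.

\begin{proposition}\label{prop:linear}
There is $\beta=\beta(\mathfrak{data})\in(0,s)$ such that, if
$|\partial_tv+L_Kv|\le g$ in $Q_1$ and $|v|\le M$ in $\R^N\times(-1,0]$, then
\[
  \osc_{Q_r}v\le C\bigg[Mr^\beta+\int_{-r^s}^0g\,\dt\bigg]
  \quad\text{for all }r\in(0,1].
\]
\end{proposition}

\subsection{Preparatory tools}
The first lemma does not assume that $w$ is bounded in $Q_1$.

\begin{lemma}[De Giorgi-type lemma]\label{lem:DG}
There is $\epsilon=\epsilon(\mathfrak{data})\in(0,1)$ with the following property.
Let $w$ be a subsolution in $Q_1$ such that, for a.e.\ $t\in(-1,0]$,
\[
  \int_{B_2}w_+^2(x,t)\,\dx\le\epsilon
  \qquad\text{and}\qquad w(\cdot,t)\le2\ \text{ in }\R^N\setminus B_2 .
\]
Then $w\le1$ a.e.\ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
Set $k_n=1-2^{-n}$, $\rho_n=\frac12+2^{-n-1}$ and
\[
  U_n=\max_{-\rho_n^{2s}\le t\le0}\int_{B_{\rho_n}}w_{k_n}^2(x,t)\,\dx .
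\]
Then $U_0\le\epsilon$, and we must show that $U_n\to0$. Fix $n$ with $U_n>0$, and
write $B=B_{\rho_n}$ and $k=k_{n+1}$. Choose $\zeta$ equal to $1$ in
$B_{\rho_{n+1}}$, with $|D\zeta|\le2^{n+3}$ and with support at distance
$2^{-n-3}$ from $\R^N\setminus B$. For $t\in[-\rho_n^{2s},0]$ let
$E=B\cap\{w(\cdot,t)>k\}$. The inequalities of Chebyshev and Cauchy--Schwarz give
\[
  |E|\le4^{n+1}U_n,\qquad\int_Bw_k\,\dx\le2^{n+1}U_n .
\]

Consider the right side of \eqref{eq:energy}. Since
$2w_k(x)w_k(y)\le w_k^2(x)+w_k^2(y)$, the pairs in $B\times B$ contribute at most
$C4^nU_n$. If $x\in\spt\zeta$ and $y\notin B$, then $1+|y|\le2^{n+5}|x-y|$. So the
remaining pairs contribute at most
\[
  C2^{(N+2s)n}\int_Bw_k\,\dx\int_{\R^N}\frac{w_+(y)}{(1+|y|)^{N+2s}}\,\dy
  \le C2^{(N+3)n}U_n ,
\]
because the hypotheses bound the last integral by a constant.

On the left side, we keep only $y\in B\setminus E$ and use
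$w(x)-w(y)\ge w_k(x)$ for $w(x)>k$. The ball centered at $x$ of measure
$2\cdot4^{n+1}U_n$ has at least half of its measure outside $E$. Hence, for
$x\in\spt\zeta$,
\begin{align*}
  \int_{B\setminus E}\frac{\dy}{|x-y|^{N+2s}}
  &\ge\int_{\R^N\setminus E}\frac{\dy}{|x-y|^{N+2s}}
   -\int_{\R^N\setminus B}\frac{\dy}{|x-y|^{N+2s}}\\
  &\ge c\,(4^nU_n)^{-\frac{2s}N}-C4^n .
\end{align*}
As $Y\le U_n$, we arrive at
\[
  Y'+c\,(4^nU_n)^{-\frac{2s}N}\,Y\le C2^{(N+3)n}U_n
  \quad\text{in }(-\rho_n^{2s},0).
\]
Since $\rho_n^{2s}-\rho_{n+1}^{2s}\ge c2^{-n}$, estimate \eqref{eq:ode} yields
$U_{n+1}\le Cb^nU_n^{1+2s/N}$ with $b=2^{N+7}$. If
$C\epsilon^{2s/N}\le b^{-N/(2s)}$, induction gives
$U_n\le\epsilon\,b^{-nN/(2s)}\to0$.
\end{proof}

\begin{lemma}\label{lem:step}
There are $\kappa,\eta\in(0,1)$, depending only on the $\mathfrak{data}$, such
that, if $|\partial_tv+L_Kv|\le g$ and $|v|\le1$ in $Q_1$, then
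\[
  \osc_{Q_\kappa}v\le2(1-\eta)+\int_{-1}^0\tilde g\,\dt,\qquad
  \tilde g:=g+C\int_{\R^N\setminus B_1}\frac{(|v(y,t)|-1)_+}{|y|^{N+2s}}\,\dy .
\]
\end{lemma}

\begin{proof}
Fix a cutoff function $\zeta$, compactly supported in $B_{1/2}$ and equal to $1$
in $B_{1/4}$, and put $Z=\int\zeta^2\,\dx$. Let $\theta\in(0,1)$ be a constant to
be chosen. Since $v_+^2+v_-^2\le1$ in $Q_1$, we may assume, replacing $v$ by $-v$
if necessary, that $\int\zeta^2v_+^2(x,-\theta)\,\dx\le Z/2$. By
Lemma~\ref{lem:tail},
\[
  w=\min\{v,1\}-\int_{-1}^t\tilde g\,\d\tau
\]
is a subsolution in $B_{1/2}\times(-1,0]$. As $v\ge-1$ in $Q_1$, it is enough to
prove that $w\le1-2\eta$ in $Q_\kappa$. We use \eqref{eq:energy} at the levels
$k=1-\sigma$, $0<\sigma\le1$. Because $w\le1$ in all of $\R^N$, we have
$w_k\le\sigma$, and the right side of \eqref{eq:energy} is at most $C\sigma^2$.

First take $\sigma=1$. Then $Y'\le C$ and $Y(-\theta)\le Z/2$. We fix $\theta$ so
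that $C\theta\le Z/16$. For $t\in[-\theta,0]$ this gives
$\int\zeta^2w_+^2\,\dx\le\frac9{16}Z$, and thus $\int\zeta^2w\,\dx\le\frac34Z$ by
the Cauchy--Schwarz inequality.

Now take $\sigma\le\frac18$. For the same $t$,
\[
  \int_{B_{1/2}}(k-w)_+\,\dy\ge\int\zeta^2(k-w)\,\dy\ge\tfrac18Z .
\]
In the second term of \eqref{eq:energy} we keep only $y\in B_{1/2}$, so that
$|x-y|\le1$, and we use $w(x)-w(y)\ge k-w(y)$. That term is then at least
$c\int\zeta^2w_k\,\dx\ge cY/\sigma$. Thus $Y'+cY/\sigma\le C\sigma^2$ in
$(-\theta,0)$. Since $Y(-\theta)\le Z\sigma^2$, estimate \eqref{eq:ode} gives
$Y\le C\sigma^3$ on $[-\theta/2,0]$.

Finally, fix $\kappa\le\frac1{16}$ with $(2\kappa)^{2s}\le\theta/2$. The function
\[
  W(x,t)=\frac2\sigma\Big(w\big(2\kappa x,(2\kappa)^{2s}t\big)-k\Big)
\]
is a subsolution in $Q_1$. For $t\in(-1,0]$ it satisfies $W\le2$ in $\R^N$ and
$\int_{B_2}W_+^2\,\dx\le C\kappa^{-N}\sigma$. We choose $\sigma$ so small that
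Lemma~\ref{lem:DG} applies. Then $W\le1$ in $Q_{1/2}$, that is,
$w\le1-\sigma/2$ in $Q_\kappa$. Take $\eta=\sigma/4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}
Let $G=\int_{-1}^0g\,\dt$. Define the non-decreasing function $\Theta$ by
$\Theta(r)=\osc_{Q_r}v$ for $r\le1$ and $\Theta(r)=2M$ for $r>1$. We claim that
for $r\le1$
\begin{equation}\label{eq:rec}
  \Theta(\kappa r)\le(1-\eta)\Theta(r)+G
  +C_1\int_2^\infty\frac{\Theta(\lambda r)-\Theta(r)}{\lambda^{1+2s}}\,\d\lambda ,
\end{equation}
with $C_1=C_1(\mathfrak{data})$. We may assume $\Theta(r)>0$. Let $\mu$ be the
midpoint of $\inf_{Q_r}v$ and $\sup_{Q_r}v$, and set
$\hat v(x,t)=2(v(rx,r^{2s}t)-\mu)/\Theta(r)$. Then $|\hat v|\le1$ in $Q_1$, and
\[
  |\hat v(y,t)|-1\le2\,\frac{\Theta(2r|y|)-\Theta(r)}{\Theta(r)}
  \quad\text{for a.e.\ }|y|\ge1,\ t\in(-1,0].
\]
Lemma~\ref{lem:step} for $\hat v$, multiplied by $\Theta(r)/2$, is \eqref{eq:rec}.

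By dominated convergence we can fix $\alpha\in(0,s)$ so small that
\[
  1-\eta+C_1\int_2^\infty\frac{\lambda^\alpha-\kappa^\alpha}{\lambda^{1+2s}}
  \,\d\lambda\le\kappa^\alpha .
\]
We show that $\Theta(r)\le\Psi(r):=Ar^\alpha+G/\eta$ for all $r>0$, where
$A=2M\kappa^{-\alpha}$. This is clear for $r\ge\kappa$. By induction, it suffices
to deduce it at $\kappa r$ from its validity on $[r,\infty)$, where $r\le1$. If
$\Theta(r)\le\Psi(\kappa r)$, monotonicity of $\Theta$ does this. Otherwise
\[
  \Theta(\lambda r)-\Theta(r)\le\Psi(\lambda r)-\Psi(\kappa r)
  =Ar^\alpha(\lambda^\alpha-\kappa^\alpha)\quad\text{for }\lambda\ge2,
\]
and \eqref{eq:rec} gives
$\Theta(\kappa r)\le A(\kappa r)^\alpha+(1-\eta)G/\eta+G=\Psi(\kappa r)$.

We have proved that $\osc_{Q_r}v\le C(Mr^\alpha+G)$. Applying this to
$v(\sqrt r\,x,r^st)$ on the cylinder $Q_{\sqrt r}$ gives the proposition with
$\beta=\alpha/2$.\qed

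\section{Lipschitz regularity}

From now on $u$ is a local weak solution to \eqref{eq:PDE}--\eqref{eq:Phi}, and
$v_h=(u(\cdot+h,\cdot)-u)/|h|$ for $h\in\R^N\setminus\{0\}$. Our goal is a bound
on $v_h$ that does not depend on $h$.

\begin{proposition}\label{prop:lip}
If $Q_{2R}(z_o)\subset\Omega_T$ and $\bom$ is as in \eqref{eq:sup}, then
\[
  \frac1R\sup_{Q_R(z_o)}|u|+\sup_{Q_R(z_o)}|v_h|\le C\bom
  \quad\text{for all }0<|h|\le\tfrac14R .
\]
\end{proposition}

\subsection{Oscillation of $u$ and of its difference quotients}

\begin{lemma}\label{lem:u}
The solution $u$ has a continuous representative in $\Omega_T$. If
$Q_{3\rho}(z_o)\Subset\Omega_T$ and $0<r\le\rho$, then
\begin{equation}\label{eq:osc-u}
  \osc_{Q_r(z_o)}u\le C\Big(\frac r\rho\Big)^\beta\sup_{Q_{3\rho}(z_o)}|u|
  +C\int_{t_o-(r\rho)^s}^{t_o}\T_\rho(t;x_o)\,\dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=1$ and $z_o=0$. Since $\Phi$ is odd, the kernel
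$K=\Phi[d^su,0]\,|x-y|^{-N-2s}$ is admissible, and $\partial_tu+L_Ku=0$. By
Lemma~\ref{lem:tail}, the function $v=u\mathbf 1_{B_2}$ satisfies
$|\partial_tv+L_Kv|\le C\T$ in $Q_1$, and $w=\pm v-C\int_{-1}^t\T\,\d\tau$ are
subsolutions there. They are non-positive outside $B_2$, and they are bounded in
$L^2(B_2)$ uniformly in time. So Lemma~\ref{lem:DG} applies to $w/M$ for large
$M$, and $u$ is bounded in $Q_{1/2}$. The cylinder was arbitrary, hence $u$ is
locally bounded in $\Omega_T$.

Now Proposition~\ref{prop:linear} applies to $v$ and gives \eqref{eq:osc-u}. By
absolute continuity of the integral, the right side tends to $0$ as $r\to0$,
locally uniformly in $z_o$. Thus $u$ has a continuous representative.
\end{proof}

\begin{lemma}\label{lem:v}
If $Q_{3\rho}(z_o)\Subset\Omega_T$, $0<r\le\rho$ and $0<|h|\le\rho$, then
\begin{equation}\label{eq:osc-v}
\begin{aligned}
  \osc_{Q_r(z_o)}v_h\le C\Big(\frac r\rho\Big)^\beta
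  &\bigg[\sup_{Q_{2\rho}(z_o)}|v_h|+\frac1\rho\sup_{Q_\rho(z_o)}|u|\bigg]\\
  &+\frac C\rho\int_{t_o-(r\rho)^s}^{t_o}\T_\rho(t;x_o)\,\dt .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=1$ and $z_o=0$. Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$
that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. We split the
operator in \eqref{eq:PDE} by means of the factors $\chi(|x-y|)$ and
$1-\chi(|x-y|)$.

The long-range part is the function
\[
  F(x,t)=\int_{\R^N}\Gamma\big(x-y,u(x,t)-u(y,t)\big)\,\dy,\qquad
  \Gamma(\xi,a)=\frac{\chi(|\xi|)}{|\xi|^{N+s}}\,\Phi\Big(\frac a{|\xi|^s}\Big).
\]
Since $\Phi$ is Lipschitz and $\Phi(0)=0$, the function $\Gamma$ is locally
Lipschitz. Its derivatives in $a$ and in $\xi$ are bounded by
$C(1+|\xi|)^{-N-2s}$ and $C|a|(1+|\xi|)^{-N-2s}$, respectively. As $|h|\le1$, it
follows that
\[
  |\Gamma(\xi+h,a')-\Gamma(\xi,a)|
  \le C\,\frac{|a'-a|+|h||a|}{(1+|\xi|)^{N+2s}} .
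\]
We take $\xi=x-y$, $a=u(x,t)-u(y,t)$ and $a'=u(x+h,t)-u(y,t)$, and integrate in
$y$. Note that the variable $y$ is not shifted. For $(x,t)\in Q_1$ the result is
\begin{equation}\label{eq:F}
  \frac{|F(x+h,t)-F(x,t)|}{|h|}\le C\big(|v_h(x,t)|+|u(x,t)|+\T(t)\big).
\end{equation}

The short-range part is linearized with the admissible kernel
\[
  K_h(x,y,t)=\frac{\Phi\big[d^su(x+h,y+h,t),\,d^su(x,y,t)\big]}{|x-y|^{N+2s}} .
\]
Let $\phi$ be a test function on $Q_1$. We use $(\phi(\cdot-h,\cdot)-\phi)/|h|$ in
\eqref{eq:weak}, and shift both $x$ and $y$ in the short-range part. This gives,
in the weak sense in $Q_1$,
\[
  \partial_tv_h+\mathrm{p.v.}\int_{\R^N}\big(1-\chi(|x-y|)\big)
  \big(v_h(x)-v_h(y)\big)K_h\,\dy=-\frac{F(x+h)-F(x)}{|h|} .
\]
Only points $y\in B_2$ enter the left side, so we may replace $v_h$ there by
$v=v_h\mathbf 1_{B_2}$. Let $M=\sup_{Q_2}|v_h|$, which is finite by
Lemma~\ref{lem:u}. Then $|v|\le M$ in $\R^N\times(-1,0]$, and therefore
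\[
  \bigg|\int_{\R^N}\chi(|x-y|)\big(v(x)-v(y)\big)K_h\,\dy\bigg|\le CM .
\]
Adding this integral to both sides and using \eqref{eq:F}, we obtain
\[
  |\partial_tv+L_{K_h}v|\le C\Big(M+\sup_{Q_1}|u|+\T(t)\Big)\quad\text{in }Q_1 .
\]
Proposition~\ref{prop:linear} now gives \eqref{eq:osc-v}, because
$r^s\le r^\beta$.
\end{proof}

\begin{remark}
It matters that the operator is split before it is linearized. The kernel $K_h$ is
merely measurable, so an integral of $v_h(y)K_h(x,y,t)$ over distant $y$ cannot be
summed by parts. In the proofs of \cite[Lemmas~4.1 and~4.2]{BLS}, $K_h$ is replaced
by its upper bound inside such a signed integral. We do not see how to justify
that step for nonlinear $\Phi$. Estimate \eqref{eq:F} avoids it.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:lip}}
Let $R=1$ and $z_o=0$, and put $m=N+2s$. We may assume that
$\bom=\int_{-2^{2s}}^0\T\,\dt$ is finite. Let $z=(x,t)$ with
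$Q_{3\rho}(z)\subset Q_2$, and let $r=\gamma\rho$, where $\gamma\in(0,1)$ is to be
chosen. We have $\rho<1$ and $\rho(1+|y|)\le3(\rho+|y-x|)$ for all $y$. Hence
\begin{equation}\label{eq:crude}
  \int_{t-\rho^{2s}}^t\T_\rho(\tau;x)\,\d\tau\le C\rho^{-m}\bom,\qquad
  \frac1{|Q_r|}\iint_{Q_r(z)}|u|\,\dy\d\tau\le Cr^{-m}\bom .
\end{equation}

\smallskip
\noindent\emph{The bound on $u$.} By Lemma~\ref{lem:u}, $u$ is bounded in
$Q_{7/4}$. If $Q_{3\rho}(z)\subset Q_{7/4}$, then \eqref{eq:osc-u} and
\eqref{eq:crude} give
\begin{align*}
  |u(z)|&\le\osc_{Q_r(z)}u+\frac1{|Q_r|}\iint_{Q_r(z)}|u|\,\dy\d\tau\\
  &\le C\gamma^\beta\sup_{Q_{3\rho}(z)}|u|+C\gamma^{-m}\rho^{-m}\bom .
\end{align*}
For small $\gamma=\gamma(\mathfrak{data})$, Lemma~\ref{lem:absorb} with $q=m$
yields
\begin{equation}\label{eq:u-bound}
  \sup_{Q_{3/2}}|u|\le C\bom .
\end{equation}

\smallskip
\noindent\emph{The bound on $v_h$.} Fix $0<|h|\le\frac14$. By \eqref{eq:u-bound},
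$|v_h|\le C\bom/|h|$ in $Q_{5/4}$. Let $Q_{3\rho}(z)\subset Q_{5/4}$. We claim that
\begin{equation}\label{eq:key}
  |v_h(z)|\le C\gamma^\beta\sup_{Q_{3\rho}(z)}|v_h|
  +C\gamma^{-1}\rho^{-m-1}\bom .
\end{equation}
If $|h|>\rho$, this follows from $|v_h(z)|\le C\bom/\rho$. If $|h|\le\rho$, let
$n=\lceil r/|h|\rceil$. The points $(x+jh,t)$, $0\le j<n$, lie in $Q_r(z)$, and
$(x+nh,t)\in Q_{3/2}$. By \eqref{eq:u-bound},
\[
  \bigg|\frac1n\sum_{j=0}^{n-1}v_h(x+jh,t)\bigg|
  =\frac{|u(x+nh,t)-u(x,t)|}{n|h|}\le\frac{C\bom}r .
\]
Therefore $|v_h(z)|\le\osc_{Q_r(z)}v_h+C\bom/r$. Estimating the oscillation by
\eqref{eq:osc-v}, \eqref{eq:crude} and \eqref{eq:u-bound}, we get \eqref{eq:key}.

The constants in \eqref{eq:key} do not depend on $h$. For small
$\gamma=\gamma(\mathfrak{data})$, Lemma~\ref{lem:absorb} with $q=m+1$ yields
$\sup_{Q_1}|v_h|\le C\bom$.\qed

\section{Continuity of the gradient}

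\begin{proof}[Proof of Theorem~\ref{thm:main}]
The continuity of $u$ is part of Lemma~\ref{lem:u}. Take $h=\epsilon e_i$ with
$\epsilon>0$ small. By Proposition~\ref{prop:lip}, the functions $v_h$ are bounded
on each compact subset of $\Omega_T$, uniformly in $\epsilon$. The right side of
\eqref{eq:osc-v} therefore tends to $0$ as $r\to0$, uniformly in $\epsilon$ and
locally uniformly in $z_o$. So the $v_h$ are locally equicontinuous. They converge
to $D_iu$ in the sense of distributions as $\epsilon\to0$, and by the
Arzel\`a--Ascoli theorem the convergence is locally uniform. Hence $D_iu$ is
continuous in $\Omega_T$, and Proposition~\ref{prop:lip} gives \eqref{eq:sup}.

For $r\le R/3$ we use \eqref{eq:osc-v} with $\rho=R/3$. Its bracket is at most
$C\bom$ by Proposition~\ref{prop:lip}, and $\T_{R/3}\le3^{N+2s}\T_R$. Letting
$\epsilon\to0$ proves \eqref{eq:osc}. For $R/3<r<R$, estimate \eqref{eq:osc}
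follows from \eqref{eq:sup}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS}
V.~B\"ogelein, N.~Liao and C.~Stanko.
$C^1$-estimates in nonlocal parabolic problems.
arXiv:2611.03122.

\bibitem{CCV}
L.~A.~Caffarelli, C.~H.~Chan and A.~F.~Vasseur.
Regularity theory for parabolic nonlinear integral operators.
\emph{J. Amer. Math. Soc.}, {\bf 24}(3), (2011), 849--869.

\bibitem{DKLN}
L.~Diening, K.~Kim, H.-S.~Lee and S.~Nowak.
Gradient estimates for parabolic nonlinear nonlocal equations.
\emph{Calc. Var. Partial Differential Equations}, {\bf 64}(3), (2025), Paper No.~98.

\bibitem{DKLN-ell}
L.~Diening, K.~Kim, H.-S.~Lee and S.~Nowak.
Nonlinear nonlocal potential theory at the gradient level.
arXiv:2402.04809.

\bibitem{DPV}
E.~Di Nezza, G.~Palatucci and E.~Valdinoci.
Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, {\bf 136}(5), (2012), 521--573.

\bibitem{FK}
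M.~Felsinger and M.~Kassmann.
Local regularity for parabolic nonlocal operators.
\emph{Comm. Partial Differential Equations}, {\bf 38}(9), (2013), 1539--1573.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger.
\emph{Elliptic partial differential equations of second order.}
Springer, Berlin, 2001.

\bibitem{Gri}
A.~Grigor'yan.
The heat equation on noncompact Riemannian manifolds.
\emph{Math. USSR-Sb.}, {\bf 72}(1), (1992), 47--77.

\bibitem{KW}
M.~Kassmann and M.~Weidner.
The parabolic Harnack inequality for nonlocal equations.
\emph{Duke Math. J.}, {\bf 173}(17), (2024), 3413--3451.

\bibitem{Liao-Holder}
N.~Liao.
H\"older regularity for parabolic fractional $p$-Laplacian.
\emph{Calc. Var. Partial Differential Equations}, {\bf 63}(1), (2024), Paper No.~22.

\bibitem{Liao-mod}
N.~Liao.
On the modulus of continuity of solutions to nonlocal parabolic equations.
\emph{J. Lond. Math. Soc. (2)}, {\bf 110}(3), (2024), Paper No.~e12985.

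\bibitem{SV}
O.~Savin and E.~Valdinoci.
Density estimates for a nonlocal variational model via the Sobolev inequality.
\emph{SIAM J. Math. Anal.}, {\bf 43}(6), (2011), 2675--2687.

\bibitem{Sil}
L.~Silvestre.
H\"older estimates for solutions of integro-differential equations like the
fractional Laplace.
\emph{Indiana Univ. Math. J.}, {\bf 55}(3), (2006), 1155--1174.

\bibitem{Simon}
L.~Simon.
Schauder estimates by scaling.
\emph{Calc. Var. Partial Differential Equations}, {\bf 5}(5), (1997), 391--407.

\end{thebibliography}

\end{document}
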